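\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pr}{\mathbb{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Asymptotic resurgences below the codimension]{Asymptotic resurgences below the codimension
for Gorenstein and smooth subschemes of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guardo, Harbourne and Van Tuyl bounded the asymptotic resurgences of a homogeneous ideal
by its big height $h$. Bisui, H\`a and Mahato recently showed that the bound is strict for radical
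ideals with $h\geq 2$, by an amount depending on the ideal. We prove that for every
arithmetically Gorenstein subscheme of codimension $h\geq 2$ the bound drops to $h-1$,
and that $h-1$ is optimal for every $h$, in every characteristic.
In characteristic zero we extend the bound $h-1$ to Cohen--Macaulay ideals of small type.
In characteristic $p$ we prove the bound $h-1/p$ for all smooth arithmetically Cohen--Macaulay
varieties of positive dimension. We also give a bound for arbitrary smooth varieties
which does not involve the Waldschmidt constant.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke \cite{HH} give
$I^{(hr)}\subseteq I^r$ for an ideal $I$ in a polynomial ring, where $h$ is the big height of $I$, that is,
the largest height of an associated prime. Bocci and Harbourne \cite{BH} showed that no coefficient
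smaller than $h$ works for all ideals, even for $r\gg0$. Their examples are finite sets of points and cones
over them. In this paper we show that duality forces a smaller coefficient for large classes of ideals,
and we determine the best coefficient for Gorenstein ideals.

Let $k$ be an algebraically closed field, of any characteristic unless we say otherwise, and let
$R=k[\pr^N]=k[x_0,\ldots,x_N]$. For a nonzero proper homogeneous ideal $I\subset R$, the resurgence
of \cite{BH} and the asymptotic resurgences of \cite{GHVT} are
\begin{align*}
\rho(I)&=\sup\{m/r: I^{(m)}\not\subseteq I^r\},\\
\rho_a(I)&=\sup\{m/r: I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\},\\
\rho'_a(I)&=\limsup_{t\to\infty}\ \sup\{m/r: I^{(m)}\not\subseteq I^r,\ m\geq t,\ r\geq t\}.
\end{align*}
Write $\alpha(I)$ and $\omega(I)$ for the least and greatest degrees of minimal generators of $I$, and
$\gamma(I)=\lim_m\alpha(I^{(m)})/m$ for the Waldschmidt constant. The main theorem of Guardo, Harbourne
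and Van Tuyl \cite[Theorem 1.2]{GHVT} gives
\begin{equation}\label{old}
\frac{\alpha(I)}{\gamma(I)}\leq\rho_a(I)\leq\rho'_a(I)\leq\rho(I)\leq h,
\end{equation}
together with $\rho_a(I)\leq\omega(I)/\gamma(I)$ when $I$ is the ideal of a smooth subscheme.

The last inequality in \eqref{old} has received much attention, because $\rho(I)<h$ implies
Grifo's stable form \cite{Gr} of Harbourne's conjecture: $I^{(hr-h+1)}\subseteq I^r$ for $r\gg0$.
Grifo, Huneke and Mukundan \cite{GHM} proved $\rho(I)<h$ for Gorenstein ideals under additional
hypotheses on the symbolic powers. Bisui, H\`a and Mahato \cite{BHM} have now proved it for every radical
ideal with $h\geq2$. In both results the gap depends on $I$, and in the generality of \cite{BHM} it must.
A gap independent of $I$ is known when the singularities of $R/I$ are mild: Grifo and Huneke \cite{GH}
obtain $\rho(I)\leq h-1$ when $h\geq 2$ and $R/I$ is strongly $F$-regular.

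\subsection{Discussion of results}

Our main result replaces $h$ by an explicit constant $c$ in the bound for $\rho_a(I)$ and $\rho'_a(I)$.
Recall that the \emph{type} of a Cohen--Macaulay local ring is the minimal number of generators of its
canonical module, so that Gorenstein means type 1. For a smooth variety $X\subset\pr^N$ of
dimension $n\geq1$, codimension $h$, degree $d$ and sectional genus $g$, with normal bundle $\mathcal N$
and hyperplane class $H$, we put
\[\kappa(X)=\frac{c_1(\mathcal N)\cdot H^{n-1}}{H^n}=h+2+\frac{2g-2}{d}.\]
Varieties are irreducible, and a bar denotes integral closure.

\begin{theorem}\label{mainThm}
Let $I\subset R$ be a homogeneous ideal of height $h$, where $2\leq h\leq N$, and let $A=R/I$.
Suppose that one of the following holds.
\begin{enumerate}
\item[(1)] The ring $A$ is Gorenstein, and $c=h-1$.
\item[(2)] The characteristic is $0$, the ring $A$ is Cohen--Macaulay, the type of $A_P$ is at most
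$\max(1,\dim A_P)$ for every prime $P$ of $A$, and $c=h-1$.
\item[(3)] The characteristic is $p>0$, the ring $A$ is Cohen--Macaulay, $A_P$ is Gorenstein whenever
$\dim A_P\leq 1$, and $c=h-1/p$.
\item[(4)] The ideal $I$ is that of a smooth variety $X$ of positive dimension, and
$c=h+1-\kappa(X)/\omega(I)$.
\end{enumerate}
Then $I^{(m)}\subseteq\overline{I^r}$ for $m\geq cr$, and $I^{(m)}\subseteq I^r$ for $m\geq c(r+N)$.
In particular,
\[\rho_a(I)\leq\rho'_a(I)\leq c.\]
\end{theorem}

In parts (1)--(3) the ideal need not be radical. In low codimension there is some overlap with
earlier work. Part (1) is clear for $h=2$, since $I$ is then a complete intersection.
For radical $I$ with $h=3$ it follows from \cite{HH} and Herzog's theorem \cite{He}, which gives
$I^{(2)}=I^2$. For codimension two local complete intersections in $\pr^N$, parts (2) and (3) can be
deduced from the equalities of symbolic and ordinary powers in \cite{C+}. Those results rest on structure
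theorems for ideals of height at most three. We use no structure theorem.

The theorem also gives a gap for $\rho(I)$ itself, and a threshold for Harbourne's containment,
neither of which depends on the ideal in cases (1)--(3).

\begin{corollary}\label{introcor1}
In the situation of Theorem \ref{mainThm}, if $c<h$ then
\[\rho(I)\leq h-\frac{h-c}{cN+1}.\]
In cases (1) and (2) we have $I^{(hr-h+1)}\subseteq I^r$ for all $r\geq(h-1)(N+1)$.
\end{corollary}

For the positive dimensional smooth subschemes which are the subject of \cite{GHVT} we obtain the following.

\begin{corollary}\label{introcor2}
Let $I$ be the ideal of a smooth arithmetically Cohen--Macaulay variety of dimension $n\geq1$ and
codimension $h\geq2$.
\begin{enumerate}
\item[(a)] In characteristic $p>0$ we have $\rho'_a(I)\leq h-1/p$.
\item[(b)] In characteristic $0$, if the last Betti number of $R/I$ is at most $n+1$, then $\rho'_a(I)\leq h-1$.
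\item[(c)] In any characteristic, if $\alpha(I)=\omega(I)$, then $\rho'_a(I)\leq h-1+2/(h+1)$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $I$ be the ideal of the $h$-fold intersection points of $s\geq h$ general hyperplanes in $\pr^h$.
Then $\alpha(I)/\gamma(I)=h(s-h+1)/s$ by \cite{BH}, and this tends to $h$ as $s\to\infty$.
These schemes are smooth and arithmetically Cohen--Macaulay. Thus the hypothesis $n\geq1$ is needed in
Corollary \ref{introcor2}(a,c), and the Cohen--Macaulay property alone is not enough in any of parts
(1)--(3) of Theorem \ref{mainThm}. For $h=2$ and $s=3$ the type is $\dim A+1$ and $\rho_a(I)\geq4/3$, so the
bound on the type in part (2) cannot be raised by one.
\end{example}

Our second theorem shows that the constant $h-1$ cannot be lowered.

\begin{theorem}\label{introthm2}
For all $h\geq3$ and $e\geq h-2$ there is an arithmetically Gorenstein set of distinct points in $\pr^h$
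whose ideal satisfies
\[\rho_a(I)\geq h-1-\frac{2(h-2)}{e+1}.\]
Consequently, for $2\leq h\leq N$, the supremum of $\rho_a(I)$, and also of $\rho'_a(I)$, over
the reduced arithmetically Gorenstein subschemes of codimension $h$ in $\pr^N$ is exactly $h-1$.
\end{theorem}

We approach asymptotic resurgence through valuations and integral closure, following
DiPasquale, Francisco, Mermin and Schweig \cite{DFMS}, and we compare symbolic powers with Frobenius powers
as in \cite{HH}. The additional idea is to read the order of $I$ along an arc from a \emph{higher} Tor module
of the canonical module of $R/I$. To annihilate $R/I^{[q]}$ one uses a symbolic power of order about $hq$.
To annihilate its higher Tor modules, order about $(h-1)q$ is enough.

Section \ref{prelims} collects the tools. Theorem \ref{mainThm} and its corollaries are proved in section
\ref{tmt}, and Theorem \ref{introthm2} in section \ref{sharp}. Section \ref{open} describes what remains open.

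\section{Preliminaries}\label{prelims}

In all four cases of Theorem \ref{mainThm}, every associated prime of $I$ has height $h\geq 2$.
We assume this throughout the section, and we write $A=R/I$ and $K=\Ext^h_R(A,R)$.

By an \emph{arc} we mean a $k$-algebra homomorphism $\phi:R\to O=k[\tau]$. We write $v(f)$ for the order
of $\phi(f)$ at $\tau=0$, and $v(J)=\min\{v(f):f\in J\}$ for an ideal $J$. The arc is \emph{admissible} if
$0<v(I)<\infty$. An admissible arc is not constant, so it makes $O$ a finitely generated $R$-module.
The following is a form of the valuative description of $\rho_a(I)$ in \cite{DFMS}.

\begin{lemma}\label{arcs}
Let $c>0$. The conclusions of Theorem \ref{mainThm} hold if
\begin{equation}\label{goal}
c\,v(f)\geq m\,v(I)
\end{equation}
for every $m\geq1$, every form $f\in I^{(m)}$ and every admissible arc.
\end{lemma}

\begin{proof}
Suppose that a form $f\in I^{(m)}$ is not in $\overline{I^r}$. By the valuative criterion for integral
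closure there is a $k$-algebra homomorphism $R\to k[[\tau]]$ along which $v(f)<v(I^r)$. Fix $L>v(f)$.
In the image of each $x_i$, replace the terms of order at least $L$ by $y_i\tau^L$, choosing the
$y_i\in k$ so that the point obtained at $\tau=1$ is not a zero of $I$. The resulting arc still has
$v(f)<v(I^r)=r\,v(I)$, and it is admissible. Now \eqref{goal} gives $m<cr$.

Hence $I^{(m)}\subseteq\overline{I^r}$ for $m\geq cr$. The Brian\c{c}on--Skoda theorem
\cite[Chapter 13]{SH} gives $\overline{I^{r+N}}\subseteq I^r$, since $R$ is regular of dimension $N+1$.
So $I^{(m)}\not\subseteq I^r$ implies $m<c(r+N)$, and therefore $\rho'_a(I)\leq c$.
\end{proof}

From now on we fix $m$, a form $f\in I^{(m)}$ and an admissible arc. In proving \eqref{goal} we may assume
that $v(f)$ is finite. The next lemma is a well known consequence of the Artin--Rees lemma; compare \cite{EH}.

\begin{lemma}\label{AR}
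Let $S$ be a finitely generated $R$-algebra, $J\subseteq S$ an ideal, and $L$ a finitely generated
$S$-module which is flat over $R$. There is a constant $C$ such that
\[\Tor_i^R(L/J^{b+C}L,O)\longrightarrow\Tor_i^R(L/J^bL,O)\]
is zero for all $b\geq0$ and $i\geq1$.
\end{lemma}

\begin{proof}
Tensor a finite free resolution of $O$ with $L$. We get a bounded complex $(E_\bullet,\partial)$ of finitely
generated $S$-modules, exact in positive degrees. Choose $C$ so that
\begin{equation}\label{AReq}
\partial E_i\cap J^{b+C}E_{i-1}\subseteq J^b\,\partial E_i\qquad\text{for all $b\geq0$ and $i\geq1$.}
\end{equation}
If $x\in E_i$ is a cycle modulo $J^{b+C}$, then $\partial x=\partial y$ for some $y\in J^bE_i$.
So $x-y$ is a boundary, and $x$ is a boundary modulo $J^b$.
\end{proof}

In characteristic $p>0$, the letter $q$ denotes a power of $p$, and $I^{[q]}$ is the ideal generated by the
$q$th powers of the elements of $I$. We write $K_q$ for the base change of $K$ along the $q$th power map
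$R\to R$. This map is flat. If $A$ is Cohen--Macaulay, it follows that $R/I^{[q]}$ is Cohen--Macaulay with
canonical module $K_q=\Ext^h_R(R/I^{[q]},R)$.

We now recall the argument of \cite{HH}. Since $k$ is infinite, $h$ general $k$-linear combinations of
generators of $I$ generate an ideal $\mathfrak a$ which is a reduction of $I$ at each associated prime.
So, in any characteristic, there are a constant $C$ and a nonzerodivisor $u\in R$ on $A$ with
\begin{equation}\label{data}
uf\in I^m\qquad\text{and}\qquad uI^{C+1}\subseteq\mathfrak aI^C.
\end{equation}

\begin{lemma}\label{pigeon}
In characteristic $p>0$, the relations \eqref{data} imply $f^aI^b\subseteq I^{[q]}$ whenever
$a,b\geq 0$ and $am+b\geq hq+C$.
\end{lemma}

\begin{proof}
We have $u^{a+hq}f^aI^b\subseteq u^{hq}I^{hq+C}\subseteq\mathfrak a^{hq}\subseteq I^{[q]}$, because
$\mathfrak a$ has $h$ generators. By flatness $u^q$, and hence $u$, is a nonzerodivisor on $R/I^{[q]}$.
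\end{proof}

Here is how the order of $I$ is detected by a higher Tor.

\begin{lemma}\label{toptor}
Assume that the characteristic is $p>0$ and that $A$ is Cohen--Macaulay. If $g\in R$ annihilates
$\Tor^R_{h-1}(K_q,O)$, then $v(g)\geq q\,v(I)$.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $R/I^{[q]}$. It has length $h$, and its dual resolves
$K_q$. So $\Tor^R_{h-1}(K_q,O)$ is the homology at the middle of
\[O=F_0^*\otimes O\longrightarrow F_1^*\otimes O\longrightarrow F_2^*\otimes O.\]
Write $\phi(I)O=\pi O$, where $\pi\neq0$. The first map sends $1$ to $\pi^qw$, where the entries of $w$
generate the unit ideal. The sequence is exact over the fraction field of $O$, since $\pi^q$ annihilates
its homology. The kernel of the second map is therefore $Ow$. Thus the Tor module is $O/\pi^qO$, and
$\pi^q$ divides $\phi(g)$.
\end{proof}

\begin{lemma}\label{extend}
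Assume that the characteristic is $p>0$ and that $A$ is Cohen--Macaulay. Let $\psi:M\to D$ be a morphism
of bounded cochain complexes of finitely generated $R$-modules, with cone $Q$. Suppose that, for each $j$,
every prime $P$ in the support of $H^j(Q)$ contains $I$ and has $\dim A_P\geq j+2$. Then every morphism
$M\to K_p$ factors through $\psi$ in the derived category of $R$.
\end{lemma}

\begin{proof}
The obstruction lies in $\Ext^1_R(Q,K_p)$, which has a finite filtration by subquotients of the modules
$\Ext^{j+1}_R(H^j(Q),K_p)$. These vanish, because at each prime $P$ in the support of $H^j(Q)$ the depth of
$K_p$ is $\dim A_P>j+1$.
\end{proof}

\begin{remark}\label{modp}
In characteristic $0$ we prove \eqref{goal} by reduction modulo $p$, and we need the constants $C$ to be
independent of $p$. Choose a finitely generated subring $B\subset k$ over which the following are defined:
$I$ and its minimal free resolution, $f$, $\phi$, a finite free resolution of $O$, the relations
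\eqref{data}, and the finitely many triples $(S,J,L)$ to which Lemma \ref{AR} is applied.
Choose $C$ so that \eqref{data} and \eqref{AReq} hold over $B$.

By generic freeness we may invert an element of $B$ so that, in every geometric fiber, the resolutions
stay exact, $L$ is flat over $R$, $u$ is a nonzerodivisor on $A$, and $v(f)$ and $v(I)$ are unchanged.
We may also assume that the $J$-adic associated graded modules of the $E_{i-1}/\partial E_i$ are $B$-free.
Then $E_{i-1}/(\partial E_i+J^bE_{i-1})$ is $B$-flat for every $b$. It follows that the intersection
in \eqref{AReq}, formed in a fiber, is the image of the intersection formed over $B$. So \eqref{AReq} holds
in every fiber with the same $C$.

The fibers have the same graded Betti numbers as $I$. After inverting one more element they also inherit
the hypotheses of Theorem \ref{mainThm}(2) or (4), when these are in force. For (2), the condition on the
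type says that the locus where $K$ needs at least $j\geq2$ generators has codimension at least $j$ in
$\operatorname{Spec}A$, and these loci are defined by Fitting ideals. For (4), smoothness and geometric
irreducibility spread out, and $\kappa(X)$ is determined by the Hilbert polynomial. Finally, $B$ has residue
fields of arbitrarily large characteristic.
\end{remark}

\section{Proof of Theorem \ref{mainThm} and Corollaries \ref{introcor1} and \ref{introcor2}}\label{tmt}

We prove \eqref{goal} in each case, always computing in positive characteristic. If $k$ has characteristic
$0$, we work in the geometric fibers of Remark \ref{modp} with $q=p$, and $q\to\infty$ means that the
characteristic of the fiber tends to infinity. We take a single $C$ which serves for both Lemma \ref{AR}
and Lemma \ref{pigeon}.

\begin{proof}[Proof of Theorem \ref{mainThm}]
(1) Here $K_q\cong R/I^{[q]}$, ignoring the grading. Let
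\[a=\left\lceil\frac{(h-1)q+2C}{m}\right\rceil,\]
where $q\geq C$. By Lemma \ref{pigeon} we have $f^aI^{q-C}\subseteq I^{[q]}$. So multiplication by $f^a$ on
$R/I^{[q]}$ is the composite
\[R/I^{[q]}\longrightarrow R/I^q\longrightarrow R/I^{q-C}\xrightarrow{\ f^a\ }R/I^{[q]}.\]
Since $h-1\geq1$, the middle map induces zero on $\Tor^R_{h-1}(-,O)$, by Lemma \ref{AR} with $S=L=R$ and
$J=I$. Lemma \ref{toptor} gives $a\,v(f)\geq q\,v(I)$. Dividing by $q$ and letting $q\to\infty$, we get
$(h-1)v(f)\geq m\,v(I)$.

\smallskip
(2) When $K$ is not cyclic we need a substitute for $R/I^b$. It will be a truncated de Rham complex,
modeled on the filtered Poincar\'e lemma of crystalline cohomology \cite{BO}.

Choose generators $e_1,\ldots,e_s$ of $K$. Let $S=R[z_1,\ldots,z_s]$, and let $J$ be generated by the linear
forms $\sum c_iz_i$ with $\sum c_ie_i=0$. Let $\Omega^j=\bigwedge^j\Omega_{S/R}$, graded by
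$\deg z_i=\deg dz_i=1$ and $\deg R=0$. Write $\iota_i$ for contraction with $z_i\,\partial/\partial z_i$,
and put $\iota=\sum_i\iota_i$. These operators are $S$-linear and anticommute. Moreover
$d\iota_i+\iota_id$ multiplies a monomial form by its $z_i$-degree, where we count both $z_i$ and $dz_i$.

Put $L^j=\iota(\Omega^{j+1})\subseteq\Omega^j$ for $j\geq0$. These are finitely generated graded $S$-modules,
free over $R$, with $L^0=(z_1,\ldots,z_s)$ and $L^j=0$ for $j\geq s$. They are the Koszul syzygy modules of
the $z_i$, so they commute with reduction modulo $p$. We apply Lemma \ref{AR} to the triples $(S,J,L^j)$.

In degree $p$ we have $d\iota=-\iota d$. Since $J^bL^j=\iota(J^b\Omega^{j+1})$, it follows that $d$ maps
$(J^bL^j)_p$ into $(J^{b-1}L^{j+1})_p$. Here $J^b=S$ for $b\leq0$. For $1\leq b\leq p-1$ we therefore have
a complex of $R$-modules $D_b$, with differential $d$ and terms
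\[D_b^j=(L^j/J^{b-j}L^j)_p,\qquad 0\leq j\leq s-1.\]
Sending the generator $1\otimes e_i$ of $K_p$ to $z_i^p$ defines a morphism of complexes
\[\psi_b:K_p/I^bK_p\longrightarrow D_b.\]
Indeed, $d(z_i^p)=0$. A relation $\sum c_ie_i=0$ gives $\sum c_i^pz_i^p=(\sum c_iz_i)^p\in J^bL^0$.
Finally, $Iz_i\subseteq J$ gives $I^bz_i^p\subseteq J^bL^0$.

\emph{We claim that $\psi_b$ satisfies the hypothesis of Lemma \ref{extend}.}
Localize at a prime $P$ of $R$, and let $\mu$ be the minimal number of generators of $K$ at $P$.
The construction is compatible with linear changes of the $z_i$ over $R_P$. So we may assume that $J$ is
generated by $z_{\mu+1},\ldots,z_s$ together with linear forms in $z_1,\ldots,z_\mu$. Then $D_b$ splits
into summands according to the $z_i$-degrees for $i>\mu$.

For such an $i$ we have $\iota_i\Omega^{j+1}\subseteq J\Omega^j$, and hence $\iota_iL^j\subseteq JL^{j-1}$.
Thus $\iota_i$ acts on $D_b$, and the formula for $d\iota_i+\iota_id$ shows that a summand is acyclic if
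its $z_i$-degree lies between $1$ and $p-1$. The summand of $z_i$-degree $p$ is spanned by $z_i^p$, since
$L^1\subseteq\ker\iota$, and it vanishes because $z_i^p\in J^bL^0$. Therefore $D_b$ is quasi-isomorphic to
its summand involving only $z_1,\ldots,z_\mu$, and we may assume $s=\mu$.

If $\mu=0$, both sides of $\psi_b$ vanish. If $\mu=1$, then $K$ is isomorphic to $A$ at $P$ and $J=Iz_1S$,
so $D_b=(R_P/I^bR_P)z_1^p$ and $\psi_b$ is an isomorphism. Suppose $\mu\geq2$. The module $(L^{\mu-1})_p$ is
spanned by forms
\[\eta=\iota(z_1^{a_1}\cdots z_\mu^{a_\mu}\,dz_1\wedge\cdots\wedge dz_\mu),
\qquad a_1+\cdots+a_\mu=p-\mu.\]
Each is closed, as $L^\mu=0$. Thus $d\iota_1\eta=(a_1+1)\eta$, where $1\leq a_1+1\leq p-1$. So
$H^j(D_b)=0$ for $j\geq\mu-1$, and the cone of $\psi_b$ has cohomology only in degrees $j\leq\mu-2$.
By hypothesis $\mu\leq\dim A_P$. This proves the claim.

Now let $T(-)=H^{-(h-1)}(-\otimes^{\mathbf L}_RO)$, which is $\Tor_{h-1}^R(-,O)$ on modules. Filtering $D_b$ by
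cohomological degree gives a filtration of $T(D_b)$ with $s$ steps, compatible with the projections between
the complexes $D_b$. Its quotients are subquotients of the modules $\Tor^R_{h-1+j}(D_b^j,O)$, for
$0\leq j\leq s-1$. By Lemma \ref{AR}, the projection $D_{b+C}\to D_b$ is zero on each of these. So a
composite of $s$ such projections induces zero on $T$.

Take $p$ large, and put
\[b=p-1-sC,\qquad a=\left\lceil\frac{hp+C-b}{m}\right\rceil.\]
By Lemma \ref{pigeon}, $f^aI^b\subseteq I^{[p]}$, and $I^{[p]}$ annihilates $K_p$. So multiplication by $f^a$
on $K_p$ factors through $K_p/I^bK_p$. By the claim and Lemma \ref{extend}, it factors in the derived category as
\[K_p\longrightarrow D_{p-1}\longrightarrow D_b\longrightarrow K_p.\]
The middle map induces zero on $T$. Lemma \ref{toptor} gives $a\,v(f)\geq p\,v(I)$, and letting
$p\to\infty$ we get $(h-1)v(f)\geq m\,v(I)$.

\smallskip
(3) Let $\theta:K_p\to\Sym^p_R(K)$ be the $R$-linear map with $\theta(1\otimes x)=x^p$.
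We first show that $\theta$ induces zero on $\Tor_i^R(-,O)$ for $i\geq1$. This comes from the known fact
that Frobenius kills the higher homotopy of a simplicial commutative ring (see \cite[Section 11]{BS}).
We include the computation.

Let $G_\bullet\to K$ be a simplicial resolution by free modules, and write $F^*$ for base change along
Frobenius. Then $F^*G_\bullet$ resolves $K_p$, and $\theta$ is represented by the composite
$F^*G_\bullet\to\Sym^p_R(G_\bullet)\to\Sym_R^p(K)$. With $V_\bullet=G_\bullet\otimes_RO$, it is enough to
show that $F^*V_\bullet\to\Sym^p_O(V_\bullet)$ is zero on $H_i$. Since Frobenius is flat on $O$, the module
$H_i(F^*V_\bullet)$ is generated by classes $1\otimes x$, where $x\in V_i$ is killed by every face map $d_j$.
Using the degeneracy maps $s_0$ and $s_1$, which are defined on $V_i$ because $i\geq1$, put
\[w=s_0(x)\,s_1(x)^{p-1}\in\Sym^p_O(V_{i+1}).\]
The simplicial identities give $d_0s_1x=0$, $d_1s_0x=d_1s_1x=x$, and $d_js_0x=0$ for $j\geq2$.
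Hence $d_1w=x^p$ and $d_jw=0$ for $j\neq1$. So $x^p$ is a boundary, as required.

The map $\theta$ induces $\psi:K_p/IK_p\to\Sym^p_R(K)$. Both modules are annihilated by $I$, and $\psi$ is
an isomorphism at the primes where $A$ is Gorenstein. Its kernel and cokernel are thus supported at primes
$P\supseteq I$ with $\dim A_P\geq2$, and Lemma \ref{extend} applies. If $g\in I^{[p]}:I$, then multiplication
by $g$ on $K_p$ factors through $K_p/IK_p$, and hence through $\theta$. So $g$ annihilates
$\Tor^R_{h-1}(K_p,O)$, and Lemma \ref{toptor} gives
\[v(I^{[p]}:I)\geq p\,v(I).\]
Let $a=\lceil((hp-1)q+C)/m\rceil$. By Lemma \ref{pigeon} and flatness of Frobenius,
\[f^a\in I^{[pq]}:I^q\subseteq I^{[pq]}:I^{[q]}=(I^{[p]}:I)^{[q]}.\]
Thus $a\,v(f)\geq pq\,v(I)$. Letting $q\to\infty$ gives $(h-1/p)v(f)\geq m\,v(I)$.

\smallskip
(4) Write $\omega=\omega(I)$ and $\kappa=\kappa(X)$. Since $\mathcal N^*(\omega)$ is globally generated,
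$\kappa\leq h\omega$, and so $c\geq1$. We begin with the valuative form of the observation behind
\cite[Theorem 1.2(2)]{GHVT}:
\begin{equation}\label{high}
\text{if $G\in I^{(r)}$ is a form of degree at least $r\omega$, then $v(G)\geq r\,v(I)$.}
\end{equation}
To see this, write $\phi(x_i)=\tau^\lambda\phi'(x_i)$, where not all the $\phi'(x_i)$ vanish at $\tau=0$, and
let $v'$ be the order along $\phi'$. Away from the origin $I^{(r)}$ and $I^r$ agree, because $X$ is smooth.
So $v'(G)\geq r\,v'(I)$, and
\[v(G)=\lambda\deg G+v'(G)\geq r(\lambda\omega+v'(I))\geq r\,v(I).\]

Now put $a=\lceil c(q-1)/m\rceil$ and $G=f^a\in I^{(am)}$. We show that $v(G)\geq(q-1)v(I)$.
This is clear if $G\in I^{[q]}$, so suppose not. The ideal $I^{[q]}$ is $I$-primary, and the maximal ideal of
$R_I$ has $h$ generators, so $I^{(h(q-1)+1)}\subseteq I^{[q]}$. Hence the largest $b$ with
$GI^b\not\subseteq I^{[q]}$ satisfies
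\[b\leq h(q-1)-am\leq(h-c)(q-1).\]
Multiplying $G$ by $b$ suitable minimal generators of $I$ gives a form $G'$ which lies in $I^{[q]}:I$ but not
in $I^{[q]}$.

Let $\mathcal I$ be the ideal sheaf of $X$. By the standard computation used in Fedder's criterion \cite{Fe},
$(\mathcal I^{[q]}:\mathcal I)/\mathcal I^{[q]}$ is a line bundle on $X$, with local generator
$(y_1\cdots y_h)^{q-1}$ for local equations $y_1,\ldots,y_h$ of $X$. A change of equations multiplies this
generator by the $(q-1)$st power of the determinant of the change. So the line bundle is
$(\det\mathcal N)^{1-q}$. Its twist by $\deg G'$ has the nonzero section $G'$, and intersecting with
$H^{n-1}$ gives $\deg G'\geq(q-1)\kappa$. Therefore
\[\deg G\geq\deg G'-b\omega\geq(q-1)\big(\kappa-(h-c)\omega\big)=(q-1)\omega.\]
Also $am\geq q-1$, since $c\geq1$. So \eqref{high} applies with $r=q-1$.

In both cases $a\,v(f)\geq(q-1)v(I)$, and letting $q\to\infty$ gives \eqref{goal}.
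\end{proof}

\begin{proof}[Proof of Corollary \ref{introcor1}]
Suppose $I^{(m)}\not\subseteq I^r$, and put $\epsilon=h-m/r$. Since $I^{(hr)}\subseteq I^r$ by \cite{HH}, we
have $\epsilon\geq1/r$. Theorem \ref{mainThm} gives $m<c(r+N)$, so
\[\epsilon>h-c-cN/r\geq h-c-cN\epsilon.\]
This is the bound on $\rho(I)$. For the second statement, $hr-h+1\geq(h-1)(r+N)$ is equivalent to
$r\geq(h-1)(N+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{introcor2}]
The ring $A=R/I$ is regular away from the irrelevant ideal. At that ideal its dimension is $n+1\geq2$ and its
type is the last Betti number. So (a) and (b) follow from parts (3) and (2) of Theorem \ref{mainThm}.

For (c), put $\alpha=\alpha(I)$ and let $(b_i)$ be the Hilbert function of an Artinian reduction of $A$.
Then $d=\sum b_i$. A general curve section has Hilbert polynomial $\sum b_i(t-i+1)=dt+1-g$, so
\[\kappa(X)=h+\frac2d\sum_i ib_i.\]
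For $i<\alpha$ we have $b_i=\binom{h-1+i}{i}$, and the mean of $i$ over this range, with weights $b_i$, is
$h(\alpha-1)/(h+1)$. The terms with $i\geq\alpha$ can only raise the mean. Hence
\[\kappa(X)\geq h+\frac{2h(\alpha-1)}{h+1}\geq\frac{2h\alpha}{h+1}.\]
If $\omega(I)=\alpha$, Theorem \ref{mainThm}(4) gives $\rho'_a(I)\leq h+1-2h/(h+1)=h-1+2/(h+1)$.
\end{proof}

\section{Proof of Theorem \ref{introthm2}}\label{sharp}

The points will form a twisted anticanonical divisor on a determinantal curve, which is a standard source of
Gorenstein ideals. We choose the degrees so that a point outside the set is a zero of every generator except
the one of highest degree.

\begin{proof}[Proof of Theorem \ref{introthm2}]
Let $R=k[x_0,\ldots,x_h]$ and $o=(1:0:\cdots:0)$. Choose general forms $g_1,\ldots,g_h$ of degree $e$.
Let $I_Y$ be generated by the $2\times2$ minors of
\[\Phi=\begin{pmatrix}x_1&\cdots&x_h\\ g_1&\cdots&g_h\end{pmatrix},\]
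and let $Y\subset\pr^h$ be the scheme it defines. Note that $o\in Y$.

In the chart $x_1=1$, the scheme $Y$ is defined by $g_i-x_ig_1$ for $2\leq i\leq h$. For fixed $g_1$, each of these
is a general member of a linear system containing all affine linear functions. Bertini's theorem for
hyperplane sections, which holds in any characteristic, shows that $Y$ is smooth of dimension one in this chart.
The same applies to the charts $x_i=1$ for $2\leq i\leq h$. So $Y\setminus\{o\}$ is a smooth curve, and $I_Y$ has the
maximal possible height $h-1$. By the Eagon--Northcott complex and its dual \cite[Appendix A2.6]{E}, the ring
$T=R/I_Y$ is Cohen--Macaulay of dimension two, with canonical module $\Sym^{h-2}(E)$, where
$E=\operatorname{coker}(\Phi:R^h\to R^2)$. Being Cohen--Macaulay and generically reduced, $T$ is reduced.

Next choose general forms $a_1,\ldots,a_h$ of degree $e+3-h\geq1$, and put
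\[F_j=\sum_{i=1}^ha_i\,x_i^{h-2-j}g_i^j\quad(0\leq j\leq h-2),\qquad I=I_Y+(F_0,\ldots,F_{h-2}).\]
Then $\deg F_0=e+1$, and $F_{h-2}$ has degree
\[\delta=(h-1)(e+1)-2(h-2).\]
The linear system in which $F_0$ moves embeds each chart $x_i\neq0$ with $i\geq1$. By Bertini's theorem,
$F_0$ cuts out a finite reduced set $Z$ on $Y\setminus\{o\}$. In particular, $F_0$ is a nonzerodivisor on $T$.
Where $x_i\neq0$ we have $F_j=(g_i/x_i)^jF_0$ on $Y$. Also $F_{h-2}(o)\neq0$ by generality.
So the scheme defined by $I$ is $Z$.

The module $E$ has generators $\xi,\zeta$ and relations $x_l\xi+g_l\zeta=0$ for $1\leq l\leq h$. For each $i$,
the rule $\xi\mapsto-g_i$, $\zeta\mapsto x_i$ defines a map $E\to T$, and hence a map
$\sigma_i:\Sym^{h-2}(E)\to T$. The image of $\sigma=\sum a_i\sigma_i$ is $I/I_Y$. This image contains a
nonzerodivisor, and the source is torsion free of rank one over $T$, so $\sigma$ is injective.
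Thus $I/I_Y$ is a proper ideal of $T$ isomorphic to its canonical module. The quotient by such an ideal is
Gorenstein of dimension $\dim T-1$ \cite[Proposition 3.3.18]{BrH}. So $R/I$ is Gorenstein of dimension one.
In particular $I$ is saturated, and it is the ideal of the nonempty set $Z$.

We now construct elements of the symbolic powers. The ideal $I_Y+(F_0)$ has height $h$ and is generated in
degree $e+1$. It therefore contains an ideal $\mathfrak q=(Q_1,\ldots,Q_h)$ generated by a regular sequence of
forms of degree $e+1$. These forms vanish on $Z$, and also at $o$ because $h\geq3$. Choose a linear form $\ell$
which is nonzero at each of their common zeros in $\pr^h$. Then $R$ is free over $k[\ell,Q_1,\ldots,Q_h]$, with a
homogeneous basis in degrees at most $he$. So the Artinian ring $R/(\mathfrak q^m+(\ell-1))$ is spanned by
forms of degree at most $he+(m-1)(e+1)$.

This ring is the product of its localizations. Take the idempotent belonging to $o$ and homogenize it with
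$\ell$. We obtain a form $f_m$ of degree $(m+h)(e+1)$ which does not vanish at $o$, and which lies in
$\mathfrak q^m$ locally at each point of $Z$. Thus $f_m\in I^{(m)}$.

Modulo $(x_1,\ldots,x_h)$, the ideal $I$ becomes $(x_0^\delta)$, while $f_m$ becomes a nonzero scalar multiple of
$x_0^{(m+h)(e+1)}$. Hence $I^{(m)}\not\subseteq I^r$ whenever $(m+h)(e+1)<r\delta$. If $m/r<\delta/(e+1)$,
this shows that $I^{(mt)}\not\subseteq I^{rt}$ for all $t\gg0$. Therefore
\[\rho_a(I)\geq\frac{\delta}{e+1}=h-1-\frac{2(h-2)}{e+1}.\]

Adjoining variables preserves reducedness, the Gorenstein property and these noncontainments.
Letting $e\to\infty$ and using Theorem \ref{mainThm}(1) gives the last assertion for $h\geq3$.
For $h=2$ it follows from Theorem \ref{mainThm}(1) and the inequality $\rho_a(I)\geq1$.
\end{proof}

\section{Bounding $\rho(I)$}\label{open}

Theorems \ref{mainThm}(1) and \ref{introthm2} determine the optimal bound for both asymptotic resurgences of
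Gorenstein ideals. For the resurgence itself we have proved only Corollary \ref{introcor1}. Arcs do not
distinguish $I^r$ from $\overline{I^r}$, and passing from one to the other costs the shift by $N$ in
Theorem \ref{mainThm}. We expect that this loss does not affect the supremum.

\begin{conjecture}
If $I$ is a homogeneous ideal of height $h\geq2$ and $R/I$ is Gorenstein, then $\rho(I)\leq h-1$.
\end{conjecture}

This is clear for $h=2$, and it holds for strongly $F$-regular quotients by \cite{GH}. It also holds for
radical ideals with $h=3$. In that case $I^{(2)}=I^2$ by \cite{He}, and Johnson's containment \cite{J}
\[I^{(hj+a_1+\cdots+a_j)}\subseteq I^{(a_1+1)}\cdots I^{(a_j+1)}\]
gives $I^{(4j)}\subseteq I^{2j}$ and $I^{(4j+3)}\subseteq I^{2j+1}$.

A second problem concerns Corollary \ref{introcor2}. The gap $1/p$ in part (a) tends to zero as $p$ grows, so it
gives nothing in characteristic $0$, where we need the additional hypothesis in (b) or (c). We do not know
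whether, for each $h\geq3$, there is a constant $c(h)<h$ which bounds $\rho_a(I)$ for all smooth complex
arithmetically Cohen--Macaulay varieties of positive dimension and codimension $h$.

\end{document}
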